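# Ratra-Peebles Quintessence from Generic Multi-Component, Multi-Field Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

A gas of $N$ quintessence fields with $m$ components each, repelling one another by the Coulomb force of field space, has been proposed as the origin of the Ratra-Peebles potential. That reduction assumes that the fields fill a uniform ball. We prove that the dynamics supplies this assumption. For $m\ge3$, every expanding, spatially flat homogeneous solution freezes into a fixed shape and ends in Ratra-Peebles inflation. For almost every initial condition, the amplitude of the effective potential equals that of the uniform ball up to a relative error $O(N^{-2/m})$, and this order is optimal. For three- and four-component fields started early enough, the bound holds from the tracking era onward, through any sequence of fluid eras. The main ingredient is a proof that every stable equilibrium of a harmonically trapped Coulomb gas, however metastable, has the ground-state energy to relative order $N^{-2/m}$. For $m=2$ the expansion always reverses.

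## I. Introduction

The acceleration of the cosmic expansion [1] may be caused by a slowly evolving scalar field. The inverse power-law potential of Ratra and Peebles [2] is attractive for this purpose because the field forgets its initial conditions: it tracks the dominant fluid, overtakes it, and then drives inflation [3]. The potential itself, however, is usually put in by hand.

Chiueh [4] proposed to derive it. He considered $N$ fields with $m$ components, interacting like Coulomb charges in the $m$-dimensional field space. If the fields fill a uniform ball, the radius of the ball behaves as a single field with a potential of exponent $m-2$. This derivation uses the continuum limit and a specially prepared state, either cold or with isotropic thermal motion. For other states Chiueh expected chaos, unstable entropy modes and possibly strange attractors. Since insensitivity to initial conditions is the purpose of a tracker, one needs to know whether the reduction survives without preparation.

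Later work has not, to our knowledge, settled this question. Rigorous results on inverse power laws concern one field [5,6]. Many-field attractors are known for uncoupled fields [7] and for sums of exponentials [8]. For Coulomb gases, the energy and the separation of the particles are well understood in the ground state [9,10], and continuum densities are known to relax to the uniform ball [11]. Mean-field limits of the particle dynamics [12], including a recent uniform-in-time limit for a first-order flow on the torus [13], require initial data that approximate a regular density. Limits of general particle equilibria satisfy only a stationarity condition, which also admits singular distributions [14].

The difficulty is that friction does not lead a finite gas to its ground state. It leaves the gas in one of many metastable states. Battye, Gibbons and Sutcliffe [15] found numerically, for $m=3$, that the local minima they reached were nearly uniform and nearly degenerate. The present paper proves this for all stable equilibria and all $m\ge3$, with the optimal order of the error. It then shows that the coupled dynamics of fields, fluids and gravity almost always selects such an equilibrium. The reduction of Ref. [4] thereby becomes a theorem at finite $N$, with no condition on the initial distribution or temperature of the fields.

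The single-field model is recalled in Sec. II. The many-field results are stated in Sec. III A and proved in the rest of Sec. III. Their consequences for superhorizon perturbations are given in Sec. IV, and conclusions in Sec. V.

## II. Single-Field Quintessence

We take a flat, homogeneous and isotropic universe and set $8\pi G=1$. A prime denotes $d/dT$, where $T=\ln a$, and $\epsilon\equiv-H'/H$. A field $q$ with potential $Aq^{-s}$, $s>0$, obeys

$$\ddot q+3H\dot q=sAq^{-s-1},\qquad \rho=\tfrac12\dot q^2+Aq^{-s},\qquad p=\tfrac12\dot q^2-Aq^{-s}.\tag{1}$$

In terms of $y=q'/q$ and $Z=sAq^{-s-2}/H^2$, the equation of motion reads

$$y'=Z-y^2-(3-\epsilon)y,\qquad Z'=[2\epsilon-(s+2)y]Z.\tag{2}$$

When a fluid with equation of state $w_1\in(-1,1]$ dominates, $\epsilon$ equals $\epsilon_1=3(1+w_1)/2$. Equation (2) then has the tracker fixed point [2,3]

$$y_*=\frac{2\epsilon_1}{s+2},\qquad Z_*=y_*(y_*+3-\epsilon_1).$$

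The Jacobian there has trace $-(2y_*+3-\epsilon_1)<0$ and determinant $(s+2)Z_*>0$, so the tracker is linearly stable. At late times the field dominates and drives intermediate inflation [5],

$$q^2\simeq2sT,\qquad \ln a\simeq\frac1{2s}\left[\frac{s(s+4)}2\sqrt{\frac A3}\;t\right]^{4/(s+4)},\tag{3}$$

where $\simeq$ means that the ratio tends to one. Equations (1)–(3) are what the many-field system has to reproduce.

## III. Dynamics of Multi-Component $N$ Fields

### A. General framework

Let $\psi_1,\dots,\psi_N\in\mathbb R^m$, with $N\ge2$ and $m\ge3$. Put

$$s=m-2,\qquad \ell=N^{-1/m},\qquad g(x)=\frac{|x|^{-s}}s .$$

Then $-\nabla^2g=\sigma\delta$, where $\sigma$ is the area of the unit sphere. We use the instantaneous interaction of Ref. [4], with coupling $\lambda>0$:

$$V=\frac\lambda N\sum_{i<j}g(\psi_i-\psi_j),\qquad \ddot\psi_i+3H\dot\psi_i+\frac{\partial V}{\partial\psi_i}=0,\qquad 3H^2=\frac12\sum_i|\dot\psi_i|^2+V+\sum_\alpha\rho_\alpha.\tag{4}$$

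There are finitely many fluids, with $\rho_\alpha\propto a^{-3(1+w_\alpha)}$ and constant $w_\alpha\in(-1,1]$. Their density fractions are $\Omega_\alpha=\rho_\alpha/3H^2$. The center of mass $\bar\psi$ moves freely and its kinetic energy scales as $a^{-6}$, so we count it as one more fluid with $w=1$.

The relative coordinates $\phi=(\psi_i-\bar\psi)_i$ split into a size $q=|\phi|$ and a shape $\omega=\phi/q$, and $V=q^{-s}W(\omega)$. The function $W$ is positive and real analytic on the unit sphere away from collisions, and it diverges at collisions. Its sublevel sets are therefore compact, and it has a minimum $W_0>0$. We define

$$K=\tfrac12q^{s+2}|\dot\omega|^2,\qquad E=W+K.$$

The quantity $K$ measures all rotational and thermal motion. The radial part of Eq. (4), and the energy density and pressure of $\phi$, are exactly

$$\ddot q+3H\dot q=(sW+2K)\,q^{-s-1},\tag{5}$$

$$\rho_\phi=\tfrac12\dot q^2+(W+K)q^{-s},\qquad p_\phi=\tfrac12\dot q^2-(W-K)q^{-s}.\tag{6}$$

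The angular part is $D_t\dot\omega=-(3H+2\dot q/q)\dot\omega-q^{-s-2}\nabla W$, with $D_t$ the covariant derivative on the sphere. Its scalar product with $q^{s+2}\dot\omega$ gives

$$E'=-K\,[\,6-(s-2)y\,],\qquad y=q'/q.\tag{7}$$

Thus $E$ is an analogue of Sundman's function in celestial mechanics. The Friedmann equation gives $|\phi'|\le\sqrt6$, so $|y|\le\sqrt6/q$. Hence $E$ is nonincreasing whenever $y>0$ and $q\ge q_1\equiv\max\{0,(s-2)/\sqrt6\}$.

For a uniform continuous ball, $W$ takes the value $A_N$ below. We measure the departure from that ball by $\Delta$:

$$A_N=\frac\lambda s\left(\frac{mN}{m+2}\right)^{m/2},\qquad \Delta=\frac{|W-A_N|+K}{A_N}.\tag{8}$$

Equations (5) and (6) coincide with Eq. (1), for $A=A_N$, up to relative errors of at most $2\Delta$ in the potential terms. We shall prove the following three statements. "Almost every" refers to Lebesgue measure.

**(a) Late times.** *Every solution with $H>0$ exists for all future times. Its shape converges to a critical point $\omega_\infty$ of $W$, while $K\to0$ and $\Omega_\alpha\to0$. Equation (3) holds with $A=W(\omega_\infty)$. For almost every initial condition $(\psi_i,\dot\psi_i,\rho_\alpha)$,*

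$$\lim_{t\to\infty}\Delta\le C\,N^{-2/m},$$

*where $C$ depends only on $m$.*

**(b) Optimality.** *For all large $N$, an open set of initial conditions has $\lim\Delta\ge cN^{-2/m}$, where $c>0$ depends only on $m$.*

The third statement concerns fields that start deep in an era dominated by the fluid $\rho_1$. Fix $\psi^0,\dot\psi^0$ and $H^0>0$, and take the initial data

$$\psi=\kappa\psi^0,\qquad\dot\psi=\kappa^{-s/2}\dot\psi^0,\qquad H=\kappa^{-m/2}H^0.\tag{9}$$

The initial density fraction of the fields is proportional to $\kappa^2$, so a small $\kappa$ means an early start. The initial fractions of the fluids other than $\rho_1$ are required to vanish as $\kappa\to0$, as that of dust does in the radiation era.

**(c) Early start.** *Let $m=3$ or $4$. For almost every $(\psi^0,\dot\psi^0)$ there are $T_*$ and $\kappa_0>0$ such that, for all $\kappa<\kappa_0$, the bound $\Delta\le CN^{-2/m}$ holds at all times later than $T_*$ e-folds after the start. Here $C$ depends only on $m$. For $m\ge5$ the same is true if $\rho_1$ is the only fluid besides the center of mass and $N\ge N_0$, with $C$ and $N_0$ depending only on $m$ and $w_1$.*

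### B. Coulomb field gas in equilibrium

In this subsection, $C$ and $c$ denote positive constants depending only on $m$. Consider $N$ charges in a harmonic trap,

$$F(x)=\frac12\sum_i|x_i|^2+\frac1N\sum_{i<j}g(x_i-x_j).\tag{10}$$

We call a critical point *stable* if its Hessian is nonnegative. This includes all local minima.

The center of mass contributes a separate term $N|\bar x|^2/2$ to $F$. For $\bar x=0$ and $x=r\omega$ we have $F=r^2/2+r^{-s}W(\omega)/\lambda$. The radial derivative vanishes at $r^m=sW/\lambda$, and the second radial derivative there is $m>0$. The mixed derivatives vanish where $\nabla W=0$. Hence the stable critical points of $F$ correspond exactly to those of $W$. Writing $M=N^{-1}\sum_i|x_i|^2=r^2/N$ and $M_0=m/(m+2)$, we have at any critical point

$$\frac FN=\frac m{2s}M,\qquad \frac W{A_N}=\left(\frac M{M_0}\right)^{m/2}.\tag{11}$$

Let $n_0$ be the uniform probability density on the unit ball, whose second moment is $M_0$. We claim that *every stable critical point satisfies*

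$$|M-M_0|\le C\ell^2,\qquad \Big|\frac1N\sum_i\chi(x_i)-\int\chi\,n_0\Big|\le C\ell\,{\rm Lip}(\chi)\tag{12}$$

*for all Lipschitz functions $\chi$.* The proof has five steps.

*1. Separation.* Since $g$ is harmonic away from the origin, each diagonal $m\times m$ block $F_{ii}$ of the Hessian has trace $m$. The off-diagonal blocks are

$$F_{ij}=-\frac{m\,ee^{\sf T}-1}{N r_{ij}^m},\qquad r_{ij}=|x_i-x_j|,\quad e=\frac{x_i-x_j}{r_{ij}}.$$

Let $O=2ee^{\sf T}-1$, which is orthogonal. Displace $x_i$ by $v$ and $x_j$ by $Ov$, and sum the second variation over an orthonormal basis of vectors $v$. Stability gives

$$0\le 2m+2\,{\rm tr}(F_{ij}O)=2m-\frac{4(m-1)}{Nr_{ij}^m},\qquad\text{hence}\qquad r_{ij}\ge\ell.\tag{13}$$

*2. The force on smeared charges.* Following the usual device [9,10], spread each charge $1/N$ uniformly over the closed ball of radius $\ell/4$ about $x_i$. These balls are disjoint. Call their union $\mathcal B$ and the resulting probability density $n$, so that $n\le C$. Put

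$$U=\tfrac12|x|^2+g*n,\qquad\text{so that}\qquad \nabla^2U=m-\sigma n.$$

On the $i$-th ball, Newton's theorem writes $U$ as the potential of that ball plus

$$U_i=\tfrac12|x|^2+\frac1N\sum_{j\ne i}g(x-x_j).$$

The gradient of the first part is at most $N^{-1}(\ell/4)^{1-m}=C\ell$. The gradient of $U_i$ vanishes at $x_i$. Its Hessian at $x_i$ is $F_{ii}$, which is nonnegative with trace $m$ and so has norm at most $m$. Its third derivatives on the ball are bounded by $CN^{-1}\sum_{j\neq i}r_{ij}^{-m-1}$. By Eq. (13), at most $Ck^{m-1}$ charges have $k\ell\le r_{ij}<(k+1)\ell$, so this bound is at most $C/\ell$. Taylor's formula now gives

$$|\nabla U|\le C\ell\quad\text{on }\mathcal B.\tag{14}$$

*3. The outer radius.* Let $R=\max_{\mathcal B}|x|$. Comparing volumes gives $R\ge1/4$. Because $n$ is bounded and has unit mass, $\nabla g*n$ is bounded by $C$ and has modulus of continuity $Cd\ln(1/d)$ at distances $d\le1/2$. These standard bounds follow by splitting the integral at distances $2d$ and $1$. The first bound and Eq. (14) give $R\le C$. This already proves Eq. (12) when $\ell>1/2$. From now on we assume $\ell\le1/2$ and write $L=\ln(1/\ell)$.

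Let $J_{ab}=x^a\partial_b-x^b\partial_a$ be the generators of rotations. The torque $J_{ab}U=J_{ab}(g*n)$ is continuous, harmonic outside $\mathcal B$, and vanishes at infinity. It is at most $C\ell$ in modulus on $\mathcal B$. By the maximum principle, $|J_{ab}U|\le C\ell$ everywhere.

For $r=|x|\ge R$ write $g*n=g+f$. The function $f$ is harmonic for $r>R$ and has zero mean on each sphere. Its angular derivatives are bounded by $C\ell$, so $|f|\le C\ell$. The interior gradient estimate for harmonic functions gives $|\nabla f|\le C\ell$ at $r=R+1$. Applied to $J_{ab}f$, it gives $|J_{ab}^2f|\le C\ell/(r-R)$ for $R<r\le R+1$. Laplace's equation reads

$$\partial_r(r^{m-1}\partial_rf)=-r^{m-3}\sum_{a<b}J_{ab}^2f,$$

and integrating it inward from $R+1$ yields

$$|\nabla f|\le C\ell\ln\frac2{r-R}\qquad(R<r\le R+1).\tag{15}$$

We use Eq. (15) for $r\ge R+\ell$, and the modulus of continuity over the remaining distance $\ell$. This gives $|\nabla f|\le C\ell L$ for all $R\le r\le R+1$.

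In this region $\nabla U=(r-r^{1-m})\,x/r+\nabla f$. The sphere $r=R$ contains a point of $\mathcal B$, where Eq. (14) applies. Therefore $|R-R^{1-m}|\le C\ell L$. The function $r-r^{1-m}$ vanishes at $1$ and has slope at least $1$, so

$$|R-1|\le C\ell L,\qquad |\nabla U|\le\Lambda\equiv C\ell L\quad\text{on the whole sphere }r=R.\tag{16}$$

*4. The interior.* Outside $\mathcal B$ we have $\nabla^2U=m$, and so

$$\nabla^2|\nabla U|^2=2\sum_{a,b}(\partial_a\partial_bU)^2\ge2m.$$

Thus $|\nabla U|^2-|x-x_0|^2$ is subharmonic outside $\mathcal B$, for any $x_0$. Comparison functions of this kind go back to Weinberger and to Caffarelli [16]. Take $x_0\notin\mathcal B$ with $|x_0|<R$, and apply the maximum principle in the part of the ball $r<R$ outside $\mathcal B$. Equations (14) and (16) give

$$|\nabla U(x_0)|^2\le\max\{C\ell^2,\ \Lambda^2-(R-|x_0|)^2\}.\tag{17}$$

The force is therefore $O(\ell)$ throughout $r\le R-\Lambda$. The logarithm survives only in a thin surface layer.

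*5. The energy.* Let $U_0=|x|^2/2+g*n_0$. It equals $m/2s$ in the unit ball and $|x|^2/2+g$ outside. We estimate the integral of $|\nabla(U-U_0)|^2$ in three regions.

For $r\le\min(R-\Lambda,1)$ the integrand is at most $C\ell^2$, by Eqs. (14) and (17). The shell between this radius and $\max(R,1)$ has volume at most $C\ell L$. Both gradients are at most $C\ell L$ there, so the shell contributes at most $C\ell^3L^3\le C\ell^2$.

Beyond the shell, $U-U_0=f$. The part with $r\le R+1$ contributes at most $C\ell^2$, because the logarithm in Eq. (15) is square integrable. The remainder equals $-\oint_{r=R+1}f\,\partial_rf\le C\ell^2$. Altogether,

$$\int_{\mathbb R^m}|\nabla(U-U_0)|^2\le C\ell^2.\tag{18}$$

The continuum energy $\mathcal F[n]=\frac12\int|x|^2n+\frac12\int n\,(g*n)$ is quadratic in $n$, and expanding it about $n_0$ gives

$$\mathcal F[n]-\mathcal F[n_0]=\int\Big(U_0-\frac m{2s}\Big)n+\frac1{2\sigma}\int|\nabla(U-U_0)|^2.\tag{19}$$

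The first integrand is supported in $1\le r\le R$, where $0\le U_0-m/2s\le C(r-1)^2$. Its integral is thus at most $C\ell^3L^3$, and the right-hand side of Eq. (19) lies between $0$ and $C\ell^2$.

Smearing leaves the pair energies unchanged. It changes the trap energy by $O(\ell^2)$ and adds a total self-energy of order $N^{-1}\ell^{-s}=\ell^2$. Hence $F/N=\mathcal F[n]+O(\ell^2)$. Since $\mathcal F[n_0]=mM_0/2s$, Eq. (11) gives the first inequality in Eq. (12).

For the second, subtract $\chi(0)$ and cut $\chi$ off outside a fixed ball containing both supports. Then $\int\chi(n-n_0)=\sigma^{-1}\int\nabla\chi\cdot\nabla(U-U_0)$, which is $O(\ell)\,{\rm Lip}(\chi)$ by Eq. (18). Smearing moves no charge by more than $\ell/4$. This completes the proof of Eq. (12).

By Eq. (11), we conclude that

$$|W/A_N-1|\le C\ell^2\quad\text{at every stable critical point of }W.\tag{20}$$

In particular this holds for the minimum $W_0$.

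The order $\ell^2$ is attained by the ground state. This is known [10], and a short argument suffices here. For large $N$, divide the unit ball into $N$ cells of equal volume, at least $cN$ of which are cubes. Choose one point uniformly and independently in each cell. The mean of $F/N$ is $\mathcal F[n_0]$ minus the self-energies of the cells, and each cube has self-energy at least $cN^{-2}\ell^{-s}$. Thus $\min F/N\le\mathcal F[n_0]-c\ell^2$, and by Eq. (11),

$$W_0\le A_N(1-c\ell^2).\tag{21}$$

### C. Warm Coulomb field gas at late times

We now allow arbitrary positions and velocities, and prove (a) and (b). Constants in the intermediate estimates may depend on $N$ and on the solution. The constant in (a) comes from Eq. (20) alone.

We need a convergence criterion due to Łojasiewicz and developed in Ref. [17]. *Let a curve $Y(u)$ stay in a compact subset of the domain of a real analytic function $\Phi$. Suppose that, for some $S(u)\ge0$,*

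$$\frac{d\Phi}{du}\le-cS^2,\qquad\Big|\frac{dY}{du}\Big|+|\nabla\Phi|\le CS.\tag{22}$$

*Then $Y(u)$ converges as $u\to\infty$.* Indeed, $\Phi$ decreases to a limit $\Phi_\infty$. Near an accumulation point, the Łojasiewicz inequality gives $|\Phi-\Phi_\infty|^\vartheta\le C|\nabla\Phi|$ for some $\vartheta\in(0,1)$. There $(\Phi-\Phi_\infty)^{1-\vartheta}$ decreases at a rate at least $c|dY/du|$. Once the curve is close enough to that point, its remaining length is too small for it to leave the neighborhood, and it converges.

*Growth of the size.* Since $V>0$, $H$ stays positive. Also

$$\dot H=-\tfrac12|\dot\phi|^2-\tfrac12\sum_\alpha(1+w_\alpha)\rho_\alpha\le0.$$

So $V$ and $\dot\phi$ stay bounded, no collision occurs, and the solution exists for all future times.

By Eq. (5), $a^3\dot q$ is increasing, at a rate bounded below as long as $q$ is bounded. Hence $\dot q$ becomes positive and remains so. If $q$ stayed bounded, we would then have $\ddot q+3H(t_0)\dot q\ge c>0$. This would eventually bound $\dot q$ below by a positive constant, a contradiction. Thus $q\to\infty$, and $T\to\infty$ because $|q'|\le\sqrt6$. Equation (7) shows that $E$ is eventually nonincreasing, so $\omega$ stays in a compact set free of collisions.

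*Approach to slow roll.* Define

$$X=\frac V{3H^2},\qquad z=q^{-2},\qquad \pi=q\phi',\qquad b(\omega)=s\,\omega-\nabla\ln W.$$

The gradient of $\ln V$ with respect to $\phi$ is $-b/q$, and $b$ is bounded along the solution. The Einstein equations give

$$1-X=\tfrac16z|\pi|^2+\sum_\alpha\Omega_\alpha,\qquad \epsilon=\tfrac12z|\pi|^2+\tfrac32\sum_\alpha(1+w_\alpha)\Omega_\alpha\ge c(1-X).$$

It follows that $(\ln X)'=2\epsilon-b\cdot\phi'/q\ge2c(1-X)-o(1)$. Therefore $X\to1$, $\epsilon\to0$ and $\Omega_\alpha\to0$. The equations of motion are

$$\omega'=z\pi_\perp,\qquad \pi'=(y+\epsilon-3)\pi+3Xb,\qquad\Omega_\alpha'=[2\epsilon-3(1+w_\alpha)]\Omega_\alpha,\tag{23}$$

where $y=z\,\omega\cdot\pi$ and $\perp$ denotes the part orthogonal to $\omega$.

Since $y$ and $\epsilon$ tend to zero, $\pi$ is bounded and the $\Omega_\alpha$ decay exponentially in $T$. The difference $\xi=\pi-b(\omega)$ obeys $\xi'=-3\xi+O(z+\sum\Omega_\alpha)$, so $\xi\to0$. Hence $(q^2)'=2(s+\omega\cdot\xi)\to2s$. This gives $q^2\simeq2sT$, and then $\xi=O(1/T)=O(z)$. Also $K=Wz|\pi_\perp|^2/6X\to0$.

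*Convergence of the shape.* We use $u=\ln q$ as time, so that $z=e^{-2u}$. Then

$$\frac{d\omega}{du}=\frac{-\nabla\ln W+\xi_\perp}{s+\omega\cdot\xi}=-\frac1s\nabla\ln W+O(z).\tag{24}$$

For a large constant $B$, Eq. (22) holds with $Y=(\omega,z)$, $\Phi=\ln W+Bz^2$ and $S=|\nabla\ln W|+z$. Hence $\omega\to\omega_\infty$, and Eq. (24) forces $\nabla W(\omega_\infty)=0$. We now have $3H^2\simeq W(\omega_\infty)(2sT)^{-s/2}$, which integrates to Eq. (3).

*Avoidance of unstable shapes.* The limit lies at $q=\infty$, and critical points are not isolated, so we give a direct argument. Put $\eta=(\xi,\Omega_\alpha)$. The variables $(q,\omega,\eta)$ are smooth coordinates on the phase space. Near $z=0$, $\eta=0$, Eq. (23) takes the form

$$\frac{d\omega}{du}=P(\omega,\eta),\qquad z\frac{d\eta}{du}=Q(z,\omega,\eta),$$

with $P$ and $Q$ analytic, $P(\omega,0)=-s^{-1}\nabla\ln W$ and $Q(0,\omega,0)=0$. The matrix $\partial_\eta Q(0,\omega,0)$ is block triangular, with eigenvalues $-3/s$ and $-3(1+w_\alpha)/s$.

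Let $\omega_*$ be a critical point that is not stable, and use normal coordinates about it. The symmetric matrix $\partial_\omega P(\omega_*,0)$ is at least $\mu>0$ on a nonzero invariant subspace, and nonpositive on the orthogonal complement. Choose an inner product for $\eta$ in which $\partial_\eta Q(0,\omega_*,0)\le-2\nu<0$.

Compare two solutions at equal $u$, and split their difference in $\omega$ accordingly as $\delta\omega=\delta_++\delta_-$. Given $\varepsilon>0$, the mean value theorem yields, in a sufficiently small convex neighborhood of $(0,\omega_*,0)$,

$$\begin{aligned}
d|\delta_+|/du&\ge\mu|\delta_+|-\varepsilon|\delta\omega|-C|\delta\eta|,\\
d|\delta_-|/du&\le\varepsilon|\delta\omega|+C|\delta\eta|,\\
z\,d|\delta\eta|/du&\le-\nu|\delta\eta|+\varepsilon|\delta\omega|.
\end{aligned}\tag{25}$$

Take $c_1=\mu/8C$ and $\varepsilon=\min(\mu/16,\nu c_1/4)$. Consider the cone $|\delta_-|<|\delta_+|$, $|\delta\eta|<c_1|\delta_+|$. On its closure, $d|\delta_+|/du\ge\frac34\mu|\delta_+|$ and $d|\delta_-|/du\le\frac14\mu|\delta_+|$. On the face $|\delta\eta|=c_1|\delta_+|$, the quantity $|\delta\eta|$ decreases. A difference that starts in the cone therefore stays in it and grows exponentially, until one of the solutions leaves the neighborhood.

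Consequently, any two solutions that remain in the neighborhood for all $u\ge u_0$ satisfy

$$|\delta_+|\le\max(|\delta_-|,\,|\delta\eta|/c_1)\qquad\text{at }u=u_0.$$

Their data lie on a Lipschitz graph of positive codimension in the hypersurface $q=e^{u_0}$. The orbits through this graph form a null set. Countably many such neighborhoods cover the unstable critical points, and it suffices to take $u_0$ an integer. Thus the initial conditions with an unstable limit form a null set.

This remains true in the original variables, since the map from $\dot{\bar\psi}$ to its kinetic energy is a submersion for $\dot{\bar\psi}\ne0$. Equation (20) now proves (a).

For (b), take initial conditions with $q>q_1$, $\dot q>0$ and $E<W_0+\frac12c\ell^2A_N$, where $c$ is the constant in Eq. (21). They form a nonempty open set. On their orbits $E$ is nonincreasing, so $W(\omega_\infty)\le A_N(1-\frac12c\ell^2)$. This proves (b).

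The exceptional set in (a) cannot be removed. Collinear data remain collinear. Normalize a collinear configuration by $\sum|x_i|^2=N$, so that $N'\ge N/2$ of its points lie in $[-\sqrt2,\sqrt2]$. The distances between $k$-th neighbors among these points sum to at most $2\sqrt2\,k$. By the Cauchy-Schwarz inequality,

$$\sum_{i<j}g(x_i-x_j)\ge c\sum_{k<N'}\frac{(N'-k)^2}k\ge cN^2\ln N.$$

Every collinear shape therefore has $W/A_N\ge c\ln N$.

Finally, the proofs of convergence and of the avoidance of unstable shapes used only that $s>0$ and that $W$ is positive and analytic with compact sublevel sets. A pair potential $|x|^{-s}$ thus yields the Ratra-Peebles law for any real exponent $s>0$. The Coulomb property is needed for the universal amplitude.

### D. Tracking era

We turn to (c). Rescale $\psi$ by $\kappa$ and $t$ by $\kappa^{m/2}$. The field equation, $y$, $W$ and $K$ are unchanged, and the initial data (9) become independent of $\kappa$. The energy of the fields enters the Friedmann equation with a factor $\kappa^2$. On any fixed interval of e-folds, the solution therefore converges as $\kappa\to0$ to that of test fields in the background $H=1/(\epsilon_1t)$.

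For the test fields put $\beta=2/m$ and $\tau=\ln t$, and define

$$\gamma=2\beta-1+\frac3{\epsilon_1},\qquad k=\beta\Big(\beta-1+\frac3{\epsilon_1}\Big),\qquad \psi_i=\Big(\frac\lambda k\Big)^{1/m}t^\beta x_i.$$

Both $\gamma$ and $k$ are positive, since $\epsilon_1\le3$. The field equation becomes

$$x_{\tau\tau}+\gamma x_\tau+k\nabla F(x)=0.\tag{26}$$

The expansion has produced exactly the trap of Eq. (10), together with a constant friction.

The energy $\frac12|x_\tau|^2+kF$ decreases, so each orbit stays in a compact set free of collisions. As in Haraux and Jendoubi [17], for small $\varepsilon>0$ the function

$$\Phi=\tfrac12|x_\tau|^2+kF+\varepsilon\,x_\tau\cdot\nabla F$$

satisfies Eq. (22) with $S=|x_\tau|+|\nabla F|$. Every orbit therefore converges to an equilibrium.

If the Hessian of $F$ has a negative eigenvalue at an equilibrium, the linearization of Eq. (26) has a positive one. The center-stable manifold theorem [18] then places all orbits that remain near this equilibrium on a $C^1$ manifold of positive codimension. A countable covering shows that almost every orbit converges to a stable equilibrium. Let $W_\infty$ be the value of $W$ there. Using $d\tau/dT=\epsilon_1$ and $r^m=sW_\infty/\lambda$, we find

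$$y\to y_*,\qquad K\to0,\qquad W\to W_\infty,\qquad sW_\infty q^{-m}/H^2\to Z_*.\tag{27}$$

This is the tracker of Sec. II, with an amplitude obeying Eq. (20).

Let $\mathcal E=E-W_0$, so that $\mathcal E\ge K\ge0$. By Eqs. (20) and (27), we can fix $T_*$ so that the test solution has $y>0$ and $\mathcal E<C\ell^2A_N$ at that time. By continuity the full solution satisfies the same inequalities for small $\kappa$, and $y$ stays positive by Eq. (5). Since

$$\Delta\le\frac{\mathcal E+|W_0-A_N|}{A_N},$$

it only remains to bound $\mathcal E$ at later times. For $m=3$ or $4$ we have $s\le2$, and Eq. (7) makes $\mathcal E$ nonincreasing whatever the expansion history. This proves (c) in these cases.

For $m\ge5$ we divide the evolution into three stages. Define $Z$ as in Sec. II, with $A=W_0$. By Eq. (5), Eq. (2) holds with the term $Z$ in the equation for $y'$ replaced by $\theta Z$, where

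$$\theta=\frac{sW+2K}{sW_0},\qquad1\le\theta\le1+\frac{\mathcal E}{W_0}.$$

The tracker is linearly stable and satisfies $0<(s-2)y_*<6$. A quadratic Lyapunov function thus provides an ellipse about $(y_*,Z_*)$ in which $0<(s-2)y<6$. There is also a number $\varepsilon_0\in(0,1)$ such that the ellipse cannot be left while $\theta-1$ and $|\epsilon-\epsilon_1|$ are below $\varepsilon_0$. The ellipse and $\varepsilon_0$ depend only on $m$ and $w_1$.

Choose $N_0$ large and, if necessary, increase $T_*$. By Eqs. (20) and (27), for $N\ge N_0$ and small $\kappa$ the solution is inside the ellipse at $T_*$, with $\mathcal E<\varepsilon_0W_0$. As long as it stays inside, $\mathcal E$ is nonincreasing by Eq. (7), so $\theta-1<\varepsilon_0$. Moreover $|\epsilon-\epsilon_1|\le3(\Omega_\phi+\Omega_c)$, where $\Omega_c$ is the density fraction of the center of mass. Here $\Omega_c\le\Omega_c/\Omega_1=O(\kappa^2)$, because this ratio is nonincreasing, and

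$$\Omega_\phi=\frac{q^2}3\Big(\frac{y^2}2+\frac{ZE}{sW_0}\Big)\le Cq^2.$$

At $T_*$ we have $q=O(\kappa)$. Hence the solution stays in the ellipse, with $\mathcal E$ nonincreasing, until $q$ reaches a value $q_0\le q_1$ that depends only on $m$ and $w_1$.

Between $q_0$ and $q_1$, Eq. (7) gives $\mathcal E'\le(s-2)y\,\mathcal E$. In this stage $\mathcal E$ grows by at most the fixed factor $(q_1/q_0)^{s-2}$. Beyond $q_1$ it is nonincreasing again. This completes the proof of (c).

The number $T_*$ does not depend on $\kappa$, while the density fraction of the fields at $T_*$ is $O(\kappa^2)$. For an early start, the bound is thus established before the fields have any appreciable effect on the expansion.

### E. Two-component fields

The case $m=2$ is the one worked out in detail in Ref. [4], where it is included among the models with late inflation. Any such inflation is temporary. *For $m=2$, every initially expanding solution stops expanding in finite time and then contracts.* This extends to the gas a known property of single fields with negative potentials [19].

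For any constant $c_0$, the potential is

$$V=c_0-\frac\lambda N\sum_{i<j}\ln|\psi_i-\psi_j|=W(\omega)-\lambda'\ln q,\qquad \lambda'=\frac{\lambda(N-1)}2,$$

with $W$ bounded below. Equations (5) and (7) hold with $s=0$ and with $sW$ replaced by $\lambda'$.

Suppose that $H>0$ throughout the interval of existence. Since $H$ is nonincreasing, $|\dot\phi|^2\le C+2\lambda'\ln q$, so $q$ cannot diverge in finite time. The bound $V\le3H(t_0)^2$ then excludes collisions, and the solution is global.

As in Sec. III C, $\dot q$ becomes positive and $q\to\infty$. Equation (7) reads $E'=-K(6+2y)$, so $W$ is bounded above and $V\to-\infty$. The fluid densities decrease, and the Friedmann equation forces $|\dot\phi|\to\infty$. Then $\dot H\to-\infty$, which contradicts $H>0$.

So $H$ vanishes at a finite time. It becomes negative afterwards, because $\dot H\le-|\dot\phi|^2/2$ and Eq. (5) prevents $\dot\phi$ from vanishing on an interval.

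## IV. Cosmological Perturbations

In the long-wavelength approximation, a perturbation is the difference between two homogeneous solutions compared at equal $T$ [4,20]. Within that approximation, the results above control the entropy modes for $m\ge3$.

In the tracking era, linearize Eq. (26) about the limit of a generic test-field solution. Each normal mode obeys

$$\delta x_{\tau\tau}+\gamma\,\delta x_\tau+k\mu\,\delta x=0,$$

where $\mu\ge0$ is an eigenvalue of the Hessian of $F$. Modes with $\mu>0$ decay as powers of $t$. Modes with $\mu=0$, which include rigid rotations, tend to constants. None grows. Since every solution of Eq. (24) or Eq. (26) converges, neither regime has a strange attractor, although transients may be complicated.

There is also a nonlinear bound. Two distant regions may begin with unrelated fields and freeze into different shapes $\omega_\infty$ and $\tilde\omega_\infty$. If both initial conditions are generic, then $3H^2\simeq W(\omega_\infty)(2sT)^{-s/2}$ and Eq. (20) give

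$$\lim_{T\to\infty}\frac{\rho(T)}{\tilde\rho(T)}=\frac{W(\omega_\infty)}{W(\tilde\omega_\infty)}=1+O(N^{-2/m}).\tag{28}$$

The permanent density contrast is therefore small for large $N$, however large the initial difference between the two regions.

## V. Conclusions and Discussions

We have shown that the Coulomb field gas with $m\ge3$ generically produces the Ratra-Peebles potential, with the amplitude $A_N$ of Eq. (8) and a relative error of the optimal order $N^{-2/m}$. The uniform ball assumed in Ref. [4] is an outcome of the evolution. Hubble friction brings the shape to rest at a stable equilibrium. Stability keeps the fields apart, and the maximum principle then forces them to fill a ball uniformly.

The static result, Eq. (12), does not depend on cosmology. For $m=3$, in the units of Ref. [15], it says that every local minimum of the trapped Coulomb energy equals $\frac9{10}N^{5/3}+O(N)$. It thus extends to all metastable states the order of accuracy previously established for ground states [9,10].

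Some questions remain open. The settling time $T_*$ depends on $N$ and on the initial data. No bound can hold for almost all data at once, since an orbit can linger near an unstable equilibrium, but a bound valid with high probability for random data may exist. For $m\ge5$, statement (c) has been proved for one background fluid, whereas (a) allows any mixture. Finally, we have treated homogeneous fields with an instantaneous interaction. Retardation in field space, and the gradient energy between regions that freeze into different shapes, require a separate analysis.

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] B. Ratra & P. J. E. Peebles, Phys. Rev. D **37**, 3406 (1988).

[3] A. R. Liddle & R. J. Scherrer, Phys. Rev. D **59**, 023509 (1999); P. J. Steinhardt, L. Wang & I. Zlatev, Phys. Rev. D **59**, 123504 (1999).

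[4] T. Chiueh, "Dynamics of Multi-Component, Multi-Field Quintessence", arXiv preprint (December 2001).

[5] J. D. Barrow, Phys. Lett. B **235**, 40 (1990); A. D. Rendall, Class. Quantum Grav. **22**, 1655 (2005).

[6] A. Alho, C. Uggla & J. Wainwright, arXiv:2311.16775.

[7] S. A. Kim, A. R. Liddle & S. Tsujikawa, astro-ph/0506076.

[8] G. Shiu, F. Tonioni & H. V. Tran, Phys. Rev. D **108**, 063527 and 063528 (2023).

[9] E. H. Lieb & H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

[10] N. Rougerie & S. Serfaty, Commun. Pure Appl. Math. **69**, 519 (2016); M. Petrache & S. Serfaty, J. Inst. Math. Jussieu **16**, 501 (2017).

[11] A. L. Bertozzi, T. Laurent & F. Léger, Math. Models Methods Appl. Sci. **22**, 1140005 (2012); R. Shu & E. Tadmor, arXiv:2009.13063.

[12] S. Serfaty, with an appendix with M. Duerinckx, arXiv:1803.08345.

[13] J. Lee & P. Ghosal, arXiv:2610.15950.

[14] S. Serfaty, arXiv:1712.04095; J. Peszek & R. Rodiac, "Mean-field limit of 2D stationary particle systems with signed Coulombian interactions", J. London Math. Soc. (2025); M. Rosenzweig, D. Slepčev & L. Wang, arXiv:2608.01182.

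[15] R. A. Battye, G. W. Gibbons & P. M. Sutcliffe, hep-th/0201101.

[16] H. F. Weinberger, Arch. Rational Mech. Anal. **43**, 319 (1971); L. A. Caffarelli, J. Fourier Anal. Appl. **4**, 383 (1998).

[17] S. Łojasiewicz, *Ensembles semi-analytiques*, IHES notes (1965); A. Haraux & M. A. Jendoubi, J. Differential Equations **144**, 313 (1998); P.-A. Absil, R. Mahony & B. Andrews, SIAM J. Optim. **16**, 531 (2005).

[18] M. Shub, *Global Stability of Dynamical Systems*, Theorem III.7, Springer, New York (1987). For its use in excluding saddles, see J. D. Lee, M. Simchowitz, M. I. Jordan & B. Recht, Proc. COLT (2016).

[19] G. Felder, A. Frolov, L. Kofman & A. Linde, Phys. Rev. D **66**, 023507 (2002).

[20] M. Sasaki & T. Tanaka, Prog. Theor. Phys. **99**, 763 (1998).
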